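\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\AR{\Gamma_Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title[AR quivers of Kac-Moody type and minimal pairs]{Auslander-Reiten quivers of Kac-Moody type and\\ minimal pairs of positive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

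\begin{abstract}
For every acyclic quiver of symmetrizable Kac-Moody type, we prove that all pairs of a preprojective root are minimal if and only if the root is multiplicity free. This extends a theorem of Oh for type $D$. We then determine the minimal pairs in every finite type. Their number is one less than the size of the support of the root, except for one configuration in type $E_7$ and six in type $E_8$. As an application, we count the pairs of a root of type $ADE$ by the pole order of the corresponding $R$-matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Minimal pairs drive the inductive study of cuspidal modules over quiver Hecke algebras \cite{Mc,BKM}. Given a convex order, a decomposition $\ga=\al+\be$ of a positive root is minimal if no other decomposition satisfies $\al<\al'<\ga<\be'<\be$. For the orders adapted to a Dynkin quiver $Q$, call a pair minimal if it is minimal for at least one of them. For $Q$ of type $D$, Oh \cite{OhD} proved that
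\begin{itemize}
\item[(i)] all pairs of $\ga$ are minimal exactly when $\ga$ is multiplicity free,
\item[(ii)] $\ga$ has $|\Supp(\ga)|-1$ minimal pairs,
\item[(iii)] a pair is minimal exactly when the associated $R$-matrix has a simple pole.
\end{itemize}
Statement (i) had been conjectured for types $ADE$ in \cite{OhA}. Later, Oh \cite{OhE} measured the nesting of pairs by the \emph{radius} of $\ga$. He showed that it equals the largest coefficient of $\ga$ in types $A$, $D$, $E_6$, and compared the two numbers in types $E_7$, $E_8$, where they can differ. The pole orders in type $E$ were computed by Oh and Scrimshaw \cite{OS} and by Fujita \cite{F}. Kashiwara and Oh \cite{KO} extended these statistics, and their relation with $R$-matrices, to types $BCFG$. All these works concern finite type, and their analysis of pairs proceeds type by type.

We remove the finiteness assumption from (i), and we find the correct form of (ii) and (iii) in finite type. Let $Q$ be an acyclic orientation of the diagram of a symmetrizable Kac-Moody algebra. Let $\Phi^+$ be the set of positive real roots, all rescaled to the same length. Let $\AR\subset\Phi^+$ be the set of preprojective roots, that is, of inversions of reduced words adapted to $Q$. In finite type $\AR=\Phi^+$.

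\medskip\noindent
\textbf{Definition.} A \emph{pair} of $\ga\in\Phi^+$ consists of two distinct roots in $\Phi^+$ whose sum is a multiple of $\ga$. The root $\ga$ is \emph{multiplicity free} if $\ga=s_{j_r}\cdots s_{j_2}\al_{j_1}$ with $j_1,\dots,j_r$ distinct.

\medskip
In types $ADE$ these are the notions of \cite{OhD}: the sum of a pair is $\ga$ itself, and $\ga$ is multiplicity free when its coefficients are at most $1$. Minimality is defined as before (Definition \ref{def:min}).

\medskip\noindent
\textbf{Theorem A.} \emph{Let $Q$ be acyclic of any symmetrizable Kac-Moody type, and let $\ga\in\AR$ be non-simple. Every pair of $\ga$ is minimal if and only if $\ga$ is multiplicity free.}

\medskip
The proof uses no classification of diagrams. In the next statement, a \emph{leg} is a pendant simply-laced path of the diagram (Definition \ref{def:leg}).

\medskip\noindent
\textbf{Theorem B.} \emph{In the same setting, $\ga$ has at most $|\Supp(\ga)|-1$ minimal pairs. Equality holds if no leg has more than one vertex, and it holds in every finite type other than $E_7$ and $E_8$. In types $E_7$ and $E_8$ the number is $|\Supp(\ga)|-1-e_Q(\ga)$, where $e_Q(\ga)$ counts the lines of Table \ref{tab:exc} for $\ga$ whose vertices $\al$ and $\be$ both lie in $\AR$.}

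\medskip
So (ii) is false in types $E_7$ and $E_8$; Example \ref{ex:E7} is a small counterexample. Statement (iii) fails for exactly the same pairs. What remains true in all types $ADE$ is the count by pole order: for $k\ge2$, the number of pairs with a pole of order $k$ is the number of coefficients of $\ga$ that are at least $k$ (Theorem \ref{thm:poles}).

The number $|\Supp(\ga)|-1$ is familiar as the number of Schofield pairs of an exceptional module (see \cite{R} and \cite[Theorem 1]{SS}). Our \emph{tight} pairs are a numerical version of these, and we reprove their count as part of a finer identity. The main work is to compare tightness with the order.

Two limits should be noted. In infinite type with a longer leg, we have the upper bound and a criterion (Proposition \ref{prop:tight}), but no explicit list of exceptions. In types $BCFG$, our pairs are the usual decompositions of $\ga$ when $\ga$ is long, but those of the coroot $\ga^\vee$ when $\ga$ is short.

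Section 1 studies supports along paths in $\AR$. Section 2 counts pairs and proves Theorem A. Section 3 completes the proof of Theorem B, and Section 4 treats $R$-matrices.

\section{Combinatorics of preprojective AR-quivers}

\subsection{Roots and the Euler form.}
Fix an indecomposable symmetrizable generalized Cartan matrix $(\mathsf c_{ij})_{i,j\in I}$ with $I$ finite. Put $a_{ij}=\sqrt{\mathsf c_{ij}\mathsf c_{ji}}$ for $i\ne j$, and $a_{ii}=0$. The diagram $\Delta$ has one edge of weight $a_{ij}$ between $i$ and $j$ whenever $a_{ij}\neq0$. An edge is \emph{simple} if its weight is $1$. Otherwise it is \emph{heavy}, and its weight is at least $\sqrt2$.

On $V=\bigoplus_i\R\al_i$ put $(\al_i,\al_j)=2\delta_{ij}-a_{ij}$. The Weyl group $W$ acts on $V$, and $\Phi=W\{\al_i\}$ is the set of rescaled real roots. We write $x=\sum x_i\al_i$ and $\Supp(x)=\{i\mid x_i\ne0\}$. The support of a root is connected.

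For an acyclic orientation $Q$ of $\Delta$, set
\[
\eu xy=\sum_i x_iy_i-\sum_{i\to j}a_{ij}x_iy_j,\qquad\text{so that}\quad (x,y)=\eu xy+\eu yx .
\]
If $i$ is a sink, then $\eu{\al_i}x=x_i$ and $\eu x{\al_i}=-(s_ix)_i$. Moreover $s_i$ carries the form of $Q$ to that of the quiver $s_iQ$ obtained by reversing the arrows at $i$.

\subsection{Auslander-Reiten quiver.}
Take a species of type $Q$ over a finite field. Dimension vectors, suitably rescaled, lie in $V$, and $\eu{\,}{\,}$ computes $\dim\Hom-\dim\Ext^1$. We use the following standard facts \cite{DR}, \cite[Chapter VIII]{ARS}.
\begin{itemize}
\item[(a)] The preprojective indecomposables $\tau^{-k}P_i$ have dimension vectors proportional to distinct positive roots. These roots form $\AR$. We write $M_x=\tau^{-k}P_i$ and call $i$ the \emph{level} of $x$. An indecomposable with a non-zero map to some $M_x$ is preprojective.
\item[(b)] Write $x\preceq y$ if there is a chain of non-zero maps between indecomposables from $M_x$ to $M_y$, or equivalently a path in the AR-quiver. This is a partial order on $\AR$. If $W$ is finite, then $\AR=\Phi^+$. Otherwise $\AR$ is infinite, and each of its elements precedes all but finitely many others.
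\item[(c)] The minimal elements of $\AR$ are the $\al_i$ with $i$ a sink. For such $i$, the map $s_i$ identifies $\AR\setminus\{\al_i\}$ with a lower subset of $\Gamma_{s_iQ}$, preserving order and levels.
\end{itemize}
We extend $\prec$ to $\Phi^+$ by declaring $x\prec y$ whenever $x\in\AR$ and $y\notin\AR$. Thus $x\prec y$ always implies $x\in\AR$. We work with sinks; reversing $Q$ gives the convention of \cite{OhD}.

Let $\be_1,\be_2,\dots$ list $\AR$ compatibly with $\prec$, with levels $i_1,i_2,\dots$. By (c), $w_k=s_{i_1}\cdots s_{i_k}$ is a reduced word adapted to $Q$, and $\be_k=w_{k-1}\al_{i_k}$. The positive roots made negative by $w_k^{-1}$ are $\be_1,\dots,\be_k$. For $v\in V$ we have
\begin{equation}\label{eq:coord}
\eu{\be_k}v=(w_{k-1}^{-1}v)_{i_k},\qquad \eu v{\be_k}=-(w_k^{-1}v)_{i_k}.
\end{equation}
The linear form $g_k(v)=\sum_i(w_k^{-1}v)_i$ is negative on $\be_1,\dots,\be_k$ and positive on the rest of $\Phi^+$.

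\begin{lemma}\label{lem:sign}
Let $x\in\AR$ and $y\in\Phi^+$.
\begin{enumerate}
\item[(a)] If $y\not\preceq x$, then $\eu xy\ge0\ge\eu yx$.
\item[(b)] If $y\prec x$ and $s_xy\in\Phi^+$, then $s_xy\prec x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the list so that $x=\be_k$ and $\be_1,\dots,\be_{k-1}$ are exactly the predecessors of $x$. Then (a) follows from \eqref{eq:coord}. In (b), $w_{k-1}^{-1}s_xy=w_k^{-1}y$ is negative.
\end{proof}

\subsection{Orders on $\Phi^+$.}
A total order on $\Phi^+$ is \emph{convex} if the cones spanned by any initial segment and by its complement meet only in $0$ (compare \cite{TW}). An \emph{adapted order} is a convex total order refining $\prec$. For finite $W$, these are the orders given by the reduced words of $w_0$ adapted to $Q$ \cite{B}. For infinite $W$ we need an existence statement.

\begin{lemma}\label{lem:order}
Every list of $\AR$ compatible with $\prec$ extends to an adapted order. Suppose further that $f$ is a linear form with $f\le0$ on $\AR$, that $\be\in\Phi^+\setminus\AR$ has $f(\be)<0$, and that $f\ge0$ on a finite set $B\subset\Phi^+\setminus\AR$. Then the order can be chosen with $\be<\be'$ for all $\be'\in B$.
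\end{lemma}

\begin{proof}
We may assume that $W$ is infinite. For the first assertion alone, take $f=0$ and ignore $\be$ and $B$. Fix $N$. For small $\epsilon>0$, the form $f+\epsilon g_N$ is negative on $\be_1,\dots,\be_N,\be$ and positive on $B$. Let $g$ be a generic form with these finitely many signs.

Along the polygonal path $g_0,g_1,\dots,g_N,g,-g_0$, each positive root changes sign exactly once. Since $\Phi$ is countable and $g$ is generic, no two roots do so at the same time. Order $\Phi^+$ by these times. This order is convex, because a form on the path separates any finite part of an initial segment from any finite part of its complement. It starts with $\be_1,\dots,\be_N$ and puts $\be$ before $B$.

Now let $N\to\infty$ along a subsequence on which the comparison of any two roots stabilizes. The limit order is convex, since a failure of convexity involves finitely many roots. It has the required properties.
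\end{proof}

\subsection{Supports along paths.}

\begin{definition}\label{def:leg}
A vertex of $\Delta$ is \emph{ordinary} if it lies on at most two edges, all simple. Suppose $\Delta$ is not of type $A$. Start at an ordinary vertex of degree one and walk to the first vertex $b$ that is not ordinary. The vertices before $b$ form a \emph{leg} with \emph{base} $b$. In type $A$ there are no legs, by convention. A \emph{core} vertex is one that lies in no leg.
\end{definition}

More generally, a \emph{tail} is a set $L=\{1,\dots,\ell\}$ of vertices spanning a path with simple edges, joined to the rest of $\Delta$ by exactly one edge. That edge goes from $\ell$ to a vertex $\ell+1$ and may be heavy. An indecomposable supported in $L$ is an interval module $[k,t]$ with $k\le t\le\ell$. We call it \emph{inward} if $t\to t+1$ in $Q$, and \emph{outward} otherwise.

\begin{lemma}\label{lem:tail}
Let $X$ be an interval module of a tail $L$, and let $Z$ be indecomposable. If $X$ is inward and $\Hom(X,Z)\ne0$, then $Z$ is an inward interval module of $L$. If $X$ is outward and $\Hom(Z,X)\neq0$, then $Z$ is an outward one.
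\end{lemma}

\begin{proof}
The two statements are dual, so we prove the first. All vertices of $L$ carry the same field $F$. Write the structure map of $Z$ on the last edge as an $F$-linear map from or to $Z_\ell$. Together with $Z|_L$, it gives a representation of type $A_{\ell+1}$ over $F$. This is a sum of intervals, and any summand not involving $\ell+1$ splits off from $Z$.

The module $X=[k,t]$ has a non-zero map to some summand $J$, with image $[u,u']$. We have $u'\to u'+1$: for $u'=t$ by hypothesis, and for $u'<t$ because the image is a quotient of $X$. Since the image is a submodule of $J$, the interval $J$ ends at $u'$. Hence $Z=J$ is inward.
\end{proof}

The next proposition is the key to Theorem A.

\begin{proposition}\label{prop:core}
Let $x\preceq y$ in $\AR$, where the level $v$ of $x$ is a core vertex. Assume that $W$ is infinite, or that $\eu xz>0$ for some $z\succeq y$. Then $\eu xy>0$.
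\end{proposition}

\begin{proof}
Reflect away the predecessors of $x$, so that $x=\al_v$ with $v$ a sink. Then keep reflecting at sinks other than $v$. This stops, since the neighbours of $v$ are never sinks and adjacent vertices are reflected alternately. No successor of $x$ is removed. So we may assume that $v$ is the only sink. Now $\eu xy=y_v$. Suppose $y_v=0$.

A simple submodule of $M_y$ gives a vertex $j\ne v$ with $\al_j\preceq y$. If $j\to k$, then $\eu{\al_j}{\al_k}<0$, so $\al_k\prec\al_j$ by Lemma \ref{lem:sign}. Following arrows, we may assume that $j\to v$ is the only arrow leaving $j$. Let $C$ be the component of $j$ in $\Delta\setminus\{v\}$.

If $C$ is a tail, then $M_{\al_j}$ is inward. By Lemma \ref{lem:tail}, all successors of $\al_j$ in $\AR$ are supported in $C$. There are finitely many of them, so $W$ is finite, and $\eu xz=z_v=0$. This contradicts the assumption.

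So $C$ is not a tail. We construct $\delta\in V$ with non-negative coefficients and $\delta_j=1$ such that
\begin{equation}\label{eq:delta}
2\delta_k\le\sum_l a_{kl}\delta_l\quad(k\in I),\qquad a_{jv}\delta_v\ge1 .
\end{equation}

\noindent\textbf{(Case a: the edge $jv$ lies on a cycle.)} Let $\delta$ be the characteristic function of the cycle.

\noindent\textbf{(Case b: the edge $jv$ is a bridge.)} Walk from $j$ into $C$, and stop at the first vertex, possibly $j$, that has a further heavy edge or at least two further edges. Such a vertex exists because $C$ is not a tail. Put $\delta=1$ on the walk. If there is a further heavy edge, of weight $a$, put $\delta=1/a$ at its far end. Otherwise put $\delta=1/2$ at two further neighbours.

If $jv$ is heavy, put $\delta_v=1/a_{jv}$. If $jv$ is simple, then the side of the bridge containing $v$ is not a tail, since $v$ is a core vertex and $\Delta$ is not of type $A$. In that case repeat the construction on this side, starting from $v$. Put $\delta=0$ elsewhere. Then \eqref{eq:delta} holds, because $2/a\le a$ for a heavy weight $a$.

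In both cases we can make all coefficients of $\delta$ positive. Repeatedly take a vertex outside the support and adjacent to it, and give it half the value at one of its neighbours in the support. This preserves \eqref{eq:delta}.

Since $(\delta,\al_k)\le0$ for all $k$, induction on length shows that $w\delta-\delta$ has non-negative coefficients for every $w\in W$. So all coefficients of all $w\delta$ are positive. As $\al_j\in\AR$, formula \eqref{eq:coord} gives $\eu{s_j\delta}{\al_j}<0$. But $j\to v$ is the only arrow leaving $j$, so $\eu{s_j\delta}{\al_j}=a_{jv}\delta_v-\delta_j\ge0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:supp}
Let $x\preceq y$ in $\AR$, and let $v\in\Supp(x)$ be a core vertex. Assume that $W$ is infinite, or that $v\in\Supp(z)$ for some $z\succeq y$. Then $v\in\Supp(y)$.
\end{corollary}

\begin{proof}
We have $\Hom(P_v,M_x)\ne0$. Apply Proposition \ref{prop:core} to the root of $P_v$.
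\end{proof}

\section{Tight pairs and minimal pairs}

\subsection{The number of pairs.}
Since all roots have the same length, the pairs of $\ga$ are the sets $\{x,-s_\ga x\}$ with $x\in\Phi^+\setminus\{\ga\}$ and $s_\ga x$ negative. The sum of such a pair is $m\ga$, where $m=(x,\ga)>0$. There are finitely many pairs.

\begin{lemma}\label{lem:number}
A root $\ga\in\Phi^+$ has at least $|\Supp(\ga)|-1$ pairs, with equality if and only if it is multiplicity free.
\end{lemma}

\begin{proof}
Let $\ga$ be non-simple, and choose any $i$ with $(\ga,\al_i)>0$. Then $\al_i$ belongs to a pair of $\ga$ and to no pair of $s_i\ga$. The other pairs of $\ga$ are the images under $s_i$ of the pairs of $s_i\ga$. So the number of pairs is the number of steps in any such descent from $\ga$ to a simple root. Each step removes at most one vertex from the support. A descent in which every step removes one exists exactly when $\ga$ is multiplicity free.
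\end{proof}

From now on $\ga\in\AR$ is non-simple. Choose a list in which $\ga=\be_k$ comes right after its predecessors. The signs of $g_{k-1}$ and $g_k$ show that exactly one member of each pair precedes $\ga$. We call it $\al$ and write the pair as $(\al,\be)$, with $\al+\be=m\ga$. Put $\kappa=-\eu\ga\al$. Then $\kappa\ge0$ by Lemma \ref{lem:sign}, and
\begin{equation}\label{eq:values}
\eu\al\ga=\eu\ga\be=m+\kappa,\qquad \eu\be\ga=-\kappa,\qquad \eu\be\al=-1-m\kappa .
\end{equation}
In particular $\eu\ga\be>0$, so $\al\prec\ga\prec\be$.

\begin{definition}\label{def:min}
The pair $(\al,\be)$ is \emph{tight} if $\kappa=0$. It is \emph{minimal} if there is an adapted order in which no pair $(\al',\be')$ of $\ga$ satisfies $\al<\al'$ and $\be'<\be$.
\end{definition}

\begin{theorem}\label{thm:count}
For every function $f\colon\R\to\R$ with $f(0)=0$,
\[
\sum_{(\al,\be)}\bigl(f(m+\kappa)-f(\kappa)\bigr)=\sum_{i\in I}f(\ga_i)-f(1),
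\]
where the sum on the left runs over the pairs of $\ga$. In particular, $\ga$ has exactly $|\Supp(\ga)|-1$ tight pairs.
\end{theorem}

\begin{proof}
Pass from $\ga$ to the simple root $w_{k-1}^{-1}\ga$ one reflection at a time. By \eqref{eq:coord}, the $j$th step changes one coefficient from $\eu{\be_j}\ga$ to $-\eu\ga{\be_j}$. Hence
\[
\sum_{x\prec\ga}\bigl(f(\eu x\ga)-f(-\eu\ga x)\bigr)=\sum_i f(\ga_i)-f(1).
\]
By Lemma \ref{lem:sign}(b), $s_\ga$ permutes the roots $x\prec\ga$ with $s_\ga x$ positive. It interchanges $\eu x\ga$ and $-\eu\ga x$, so these roots contribute $0$ in total. The remaining $x$ are the first members of the pairs. For the last assertion, let $f$ be the characteristic function of $\R_{>0}$.
\end{proof}

By Lemma \ref{lem:number} and Theorem \ref{thm:count},
\begin{equation}\label{eq:alltight}
\ga\text{ is multiplicity free}\iff\text{all pairs of $\ga$ are tight.}
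\end{equation}

\subsection{Multiplicity non-free roots.}
Together with \eqref{eq:alltight}, the following proves one half of Theorem A. With Theorem \ref{thm:count} it gives the upper bound in Theorem B.

\begin{proposition}\label{prop:nontight}
Every minimal pair is tight.
\end{proposition}

\begin{proof}
Suppose $\kappa>0$. Then there is a non-split sequence $0\to M_\al\to E\to M_\ga\to0$. Each indecomposable summand of $E$ receives a non-zero non-isomorphism from $M_\al$ and has one to $M_\ga$, since otherwise the sequence would split. So there is a relation $u\al+u'\ga=\sum c_yy$ with positive coefficients, in which $\al\prec y\prec\ga$ for all $y$. Applying $-s_\ga$ gives
\[
u\be+u'\ga+\sum_{s_\ga y\in\Phi^+}c_y\,s_\ga y=\sum_{s_\ga y\notin\Phi^+}c_y\,(-s_\ga y).
\]
Take any adapted order. By Lemma \ref{lem:sign}(b), all roots on the left are $\le\be$. By convexity, some root $-s_\ga y$ on the right is $\le\be$. It differs from $\be$ because $y\ne\al$. So the pair $(y,-s_\ga y)$ lies strictly between $\al$ and $\be$.
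\end{proof}

\subsection{Multiplicity free roots.}

\begin{proposition}\label{prop:tight}
A tight pair $(\al,\be)$ is non-minimal if and only if there is a pair $(\al',\be')$ with
\begin{equation}\label{eq:nest}
\al\prec\al'\prec\ga\prec\be'\prec\be .
\end{equation}
In that case
\begin{equation}\label{eq:orth}
\eu\al{\al'}=\eu{\al'}\al=\eu{\be'}\be=\eu\be{\be'}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $(\al',\be')$ be any pair with $\al\prec\al'$, with invariants $m'$ and $\kappa'$. The numbers $\eu{\al'}\al$ and $\eu{\be'}\al$ are $\le0$, and their sum is $m'\eu\ga\al=0$. So both vanish, and
\begin{equation}\label{eq:bb}
\eu{\be'}\be=m\eu{\be'}\ga=-m\kappa'\le0 .
\end{equation}

Suppose \eqref{eq:nest} holds. Then $(\al,\be)$ is clearly non-minimal. Lemma \ref{lem:sign} and \eqref{eq:bb} give $\eu{\be'}\be=0$ and $\kappa'=0$. The numbers $\eu\be{\al'}$ and $\eu\be{\be'}$ are $\le0$ with sum $m'\eu\be\ga=0$, so they vanish. Finally $\eu\al{\al'}=m\eu\ga{\al'}-\eu\be{\al'}=0$.

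Now suppose that no pair satisfies \eqref{eq:nest}. If $\be\in\AR$, list first the $x\preceq\be$ with $x\not\succeq\al$, then the $x$ with $\al\preceq x\preceq\be$, and then the rest of $\AR$. The pair $(\al,\be)$ is minimal for any adapted order extending this list.

If $\be\notin\AR$, list first the $x\in\AR$ with $x\not\succeq\al$. Then $\al<\al'$ means $\al\prec\al'$. Let $B$ be the set of second members of the pairs with $\al\prec\al'$. By assumption $B\cap\AR=\emptyset$. The form $f=-\eu{\cdot}\be$ is $\le0$ on $\AR$, equals $-1$ at $\be$, and is $\ge0$ on $B$ by \eqref{eq:bb}. Lemma \ref{lem:order} gives an adapted order with $\be$ before $B$, and $(\al,\be)$ is minimal for it.
\end{proof}

\begin{theorem}\label{thm:free}
If $\ga\in\AR$ is multiplicity free, then all its pairs are minimal.
\end{theorem}

\begin{proof}
All pairs are tight, so we assume \eqref{eq:nest} and \eqref{eq:orth} and seek a contradiction.

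\smallskip\noindent\textbf{(Case A: $\Supp(\ga)$ lies in a leg $L$.)}
Suppose $M_\ga$ is outward. By Lemma \ref{lem:tail}, all predecessors of $\ga$ are supported in $L$. So $\al\prec\al'\prec\ga$ holds for the quiver $Q|_L$, which has type $A$ and hence only core vertices. Since $\eu\al\ga>0$, Proposition \ref{prop:core} gives $\eu\al{\al'}>0$, contrary to \eqref{eq:orth}.

Suppose $M_\ga$ is inward. Then all successors of $\ga$ in $\AR$ are supported in $L$. So $W$ is finite, and $\ga\prec\be'\prec\be$ holds for $Q|_L$. The same argument for the opposite quiver gives $\eu{\be'}\be>0$, again contrary to \eqref{eq:orth}.

\smallskip\noindent\textbf{(Case B: $\Supp(\ga)$ contains a core vertex.)}
Write $\ga=s_{j_r}\cdots s_{j_2}\al_{j_1}$, where $j_1,\dots,j_r$ enumerate $\Supp(\ga)$. We may assume that the core vertices come first, and that each leg is read from its base outward. Indeed, let $i$ be the outermost vertex of $\Supp(\ga)$ in some leg, and let $i'$ be its only neighbour in $\Supp(\ga)$. If $i=j_1$, then $i'=j_2$, and we use $s_{i'}\al_i=s_i\al_{i'}$. So we may assume that $i$ comes after $i'$. Then $s_i$ commutes with all later reflections and can be applied last. Now use induction on $r$.

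By the proof of Lemma \ref{lem:number}, the pairs of $\ga$ are $\{\eta_t,\theta_t\}$ for $2\le t\le r$, where
\[
\eta_t=s_{j_r}\cdots s_{j_{t+1}}\al_{j_t},\qquad \theta_t=-s_\ga\eta_t .
\]
They have the following properties.
\begin{enumerate}
\item $j_t\in\Supp(\eta_t)\subset\{j_t,\dots,j_r\}$. Hence the core vertex $j_1$ lies in $\Supp(\theta_t)$ and not in $\Supp(\eta_t)$.
\item If $t<u$, then $(\eta_t,\eta_u)$ is the coefficient of $\al_{j_u}$ in $\eta_t$. Indeed, both numbers equal $-(s_{j_{u-1}}\cdots s_{j_{t+1}}\al_{j_t},\al_{j_u})$.
\item If $t<u$ and $j_u$ lies in a leg, then $\eta_t$ has the same coefficient at $j_u$ as at the neighbour of $j_u$ towards the base.
\end{enumerate}

Let $\{\al,\be\}=\{\eta_t,\theta_t\}$ and $\{\al',\be'\}=\{\eta_u,\theta_u\}$. Apply Corollary \ref{cor:supp} to $\al\prec\al'\prec\ga$ and to $\ga\prec\be'\prec\be$. It shows that
\begin{equation}\label{eq:inherit}
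\text{every core vertex of $\Supp(\al)$ lies in $\Supp(\al')$, and likewise for $\be$ and $\be'$.}
\end{equation}
By (1), it follows that $(\eta_t,\eta_u)$, as an ordered couple, is $(\al,\al')$ or $(\be,\be')$. So $\eta_t$ and $\eta_u$ are orthogonal. By (1) and (2),
\begin{equation}\label{eq:miss}
j_t\notin\Supp(\eta_u),\qquad j_u\notin\Supp(\eta_t).
\end{equation}
By \eqref{eq:inherit}, $j_t$ is not a core vertex. Let $L$ be its leg and $b$ the base of $L$. Then $b\in\Supp(\ga)$. By (3), $\Supp(\eta_t)$ is the part of $L\cap\Supp(\ga)$ from $j_t$ outward.

If $j_u\in L$, the same description applies to $\eta_u$ and contradicts \eqref{eq:miss}. So $j_u\notin L$. If $b\in\Supp(\eta_u)$, then (3) gives $j_t\in\Supp(\eta_u)$, again contradicting \eqref{eq:miss}. So $b\notin\Supp(\eta_u)$.

Suppose $\eta_t=\al$ and $\eta_u=\al'$. In a chain of non-zero maps from $M_\al$ to $M_{\al'}$, let $M_x$ be the first term not supported in $L$. Its support meets $L$ and is connected, so it contains $b$. Corollary \ref{cor:supp} for $x\preceq\al'\prec\ga$ gives $b\in\Supp(\al')$, a contradiction.

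Suppose $\eta_t=\be$ and $\eta_u=\be'$. If $W$ is finite, take a chain from $M_{\be'}$ to $M_\be$ and let $M_z$ be the last term not supported in $L$. Then $z\succeq\be'$ and $b\in\Supp(z)$. So, whether $W$ is finite or not, Corollary \ref{cor:supp} applies to $\ga\prec\be'$. It gives $b\in\Supp(\be')$, a contradiction.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
Neither implication of Theorem A holds for arbitrary reduced words. A multiplicity free root with a non-minimal pair is given in \cite{OhD}. In the other direction, take $D_4$ with central vertex $2$ and the word $s_2s_1s_3s_2s_1s_3s_4s_2s_3s_1s_2s_4$. The highest root is $\be_7$. Its pairs are $(\be_k,\be_{k+7})$ for $1\le k\le4$, and all of them are minimal.
\end{remark}

\begin{lemma}\label{lem:long}
Let $x\prec y\preceq z$ in $\AR$, with $\eu xy=\eu yx=0$ and $\eu xz>0$. Then the level $i$ of $x$ lies in a leg with at least two vertices.
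\end{lemma}

\begin{proof}
By Proposition \ref{prop:core}, $i$ lies in a leg. Suppose that this leg is $\{i\}$, with base $b$. After reflections, $i$ is a sink and $x=\al_i$. The hypotheses give $y_i=y_b=0$ and $z_i>0$. Since $z\ne\al_i$ has connected support, $z_b>0$. The only arrow leaving $M_x=P_i$ in the AR-quiver ends at $P_b$, so the root of $P_b$ is $\preceq y$. Corollary \ref{cor:supp} gives $y_b>0$, a contradiction.
\end{proof}

Applying this to $\al\prec\al'\prec\ga$ in Proposition \ref{prop:tight}, we obtain the following.

\begin{corollary}\label{cor:short}
If no leg has more than one vertex, then the minimal pairs are exactly the tight pairs.
\end{corollary}

\section{Minimal pairs in finite type}

Let $W$ be finite, with Coxeter number $h$ and involution $i\mapsto i^*$ induced by $-w_0$. Let $d(i,j)$ be the distance in $\Delta$. We use Bourbaki's numbering: $E_n$ is the path $1,3,4,\dots,n$ with $2$ attached to $4$.

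The quiver $\AR$ is a path-closed subquiver of the repetition quiver, which is the AR-quiver of the derived category \cite{H}. Its vertices are written $(i,p)$, with $i$ the level, and its arrows are $(i,p)\to(j,p+1)$ for adjacent $i,j$. Each vertex carries a root, and these satisfy the mesh relations
\[
(i,p-1)+(i,p+1)=\sum_j a_{ij}\,(j,p).
\]

\begin{theorem}\label{thm:finite}
In finite type, a pair $(\al,\be)$ of $\ga$ is minimal if and only if it is tight and does not appear in Table \ref{tab:exc}. Conversely, every line of the table with $\al,\be\in\AR$ gives a tight non-minimal pair of $\ga$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{c|c|cc|cc}
&\ga&\al&\be&\al'&\be'\\ \hline
E_7&(6,p)&(6,p-6)&(6,p+6)&(7,p-1)&(7,p+1)\\ \hline
E_8&(1,p)&(7,p-11)&(7,p+11)&(8,p-6)&(8,p+6)\\
&(6,p)&(7,p-7)&(7,p+7)&(8,p-2)&(7,p+1)\\
&(7,p)&(1,p-11)&(7,p+8)&(8,p-1)&(8,p+1)\\
&(7,p)&(7,p-8)&(1,p+11)&(8,p-1)&(8,p+1)\\
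&(7,p)&(7,p-16)&(6,p+7)&(8,p-1)&(8,p+1)\\
&(7,p)&(6,p-7)&(7,p+16)&(8,p-1)&(8,p+1)
\end{array}
\]
\caption{The tight non-minimal pairs $(\al,\be)$, each with an inner pair $(\al',\be')$.}\label{tab:exc}
\end{table}

Theorem B follows from Theorem \ref{thm:count}, Proposition \ref{prop:nontight}, Corollary \ref{cor:short} and Theorem \ref{thm:finite}. The rest of this section proves Theorem \ref{thm:finite}. Types $A$, $F_4$ and $G_2$ are covered by Corollary \ref{cor:short}.

\subsection{Gaps.}
Let $x=(i,p)$ and $y=(j,p+t)$. We recall the following facts \cite{H,HL}. There is a path from $x$ to $y$ if and only if $t\ge d(i,j)$. The number $c_{ij}(t)=\eu xy$ depends only on $i,j,t$. By Serre duality, $\eu yx=-c_{ij}(t-2)$, and a non-zero map from $x$ to $y$ forces a path from $y$ to $\nu x=(i^*,p+h-2)$.

The mesh relations, with $c_{ij}(-1)=0$ and $c_{ij}(0)=\delta_{ij}$, show that $\sum_{t\ge0}c_{ij}(t)q^t$ is the $(i,j)$ entry of the inverse of the matrix $\bigl((1+q^2)\delta_{ij}-qa_{ij}\bigr)$. In particular $c_{ij}=c_{ji}$. Let $\chi_\Delta(q^2)$ be the determinant of this matrix, so that $\chi_\Delta$ is the Coxeter polynomial. If the path $[i,j]$ in the tree $\Delta$ has simple edges, Cramer's rule gives
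\begin{equation}\label{eq:series}
\sum_{s\ge0}c_{ij}\bigl(d(i,j)+2s\bigr)z^s=\frac{\chi_{\Delta\setminus[i,j]}(z)}{\chi_\Delta(z)} .
\end{equation}
The polynomials needed below are
\begin{gather*}
\chi_{A_n}=1+z+\dots+z^n,\qquad \chi_{B_n}=\chi_{C_n}=1+z^n,\qquad \chi_{D_n}=(1+z)(1+z^{n-1}),\\
\chi_{E_6}=\frac{(1+z+z^2)(1+z^6)}{1+z^2},\quad
\chi_{E_7}=\frac{(1+z)(1+z^9)}{1+z^3},\quad
\chi_{E_8}=\frac{(1+z)(1+z^{15})}{(1+z^3)(1+z^5)} .
\end{gather*}

We say that $x,y$ form a \emph{gap} of shape $(i,j;t)$ if
\begin{equation}\label{eq:gap}
d(i,j)\le t\le h-2-d(i^*,j)\quad\text{and}\quad c_{ij}(t)=c_{ij}(t-2)=0 .
\end{equation}
Apply Lemma \ref{lem:long} to the orientation whose only sink is $i$, with $z=\nu x$. It shows that $i$ lies in a leg with at least two vertices. Since \eqref{eq:gap} is symmetric in $i$ and $j$, so does $j$.

Now let $(\al,\be)$ be tight and non-minimal, with $(\al',\be')$ as in \eqref{eq:nest}. We have $\al'\prec\ga\preceq\nu\al$ and $\be\preceq\nu\ga\prec\nu\be'$. So by \eqref{eq:orth}, both $\al,\al'$ and $\be',\be$ form gaps.

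We also have $m=m'$. In types $D$ and $E$ both numbers are $1$. In types $B$ and $C$, the levels of $\al$ and $\al'$ lie in the unique leg, so these roots are in one $W$-orbit. Both numbers are $1$ if $\ga$ is in this orbit, and $\sqrt2$ otherwise. Therefore
\begin{equation}\label{eq:diff}
\al-\al'=\be'-\be .
\end{equation}

\subsection{Types $B$, $C$ and $D$.}
The levels of a gap lie in the leg $1,2,\dots$. Put $N=h/2$. In the standard realization there are orthonormal vectors $e_0,\dots,e_{N-1}$, extended by $e_{a+N}=-e_a$, such that the successive roots of level $1$ are $e_a-e_{a+1}$ $(a\in\Z)$. By the mesh relations, the roots of level $k$ in the leg are $e_a-e_{a+k}$. For $i=j=1$, the series \eqref{eq:series} is $(1+z^{N-1})/(1+z^N)$. This says that
\[
\eu{e_a-e_{a+1}}{e_u-e_{u+1}}=(e_a,e_u-e_{u+1}).
\]

Consider a gap. After shifting indices, $x=e_0-e_k$ and $y=e_u-e_{u+l}$. The inequalities in \eqref{eq:gap} read $0\le u<N$ and $k\le u+l<N+k$. In this range,
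\[
\eu xy=(e_0+\dots+e_{k-1},\,e_u-e_{u+l})
\]
vanishes only if $u\ge k$ and $u+l<N$. Also $(x,y)=0$ gives $u\ne k$. Thus $0<k<u<u+l<N$.

It follows that the non-zero values of $a\mapsto(x-y,e_a)$ on $\Z/2N$, read from $a=0$, have the signs $+,-,-,+,-,+,+,-$. The block $+,-,-,+$ occurs only once in this cyclic word. So $x-y$ determines $x$. Now \eqref{eq:diff} gives $\al=\be'$, which is absurd. Hence all tight pairs are minimal.

\subsection{Type $E$.}
We use the projection to the Coxeter plane, as in Dorey's description of three-point couplings \cite{D}. Let $(\mu_i)$ be the positive eigenvector of $(a_{ij})$ with $\mu_n=1$. Its eigenvalue is $2\cos(\pi/h)$. So
\[
\psi(i,p)=\mu_i\exp(\pi\sqrt{-1}\,p/h)
\]
respects the mesh relations, and defines a linear map $\psi\colon V\to\mathbb C$. In $E_6$ we have $\mu_1=\mu_6$. To four decimals, $(\mu_1,\dots,\mu_n)$ is
\begin{align*}
E_7:&\quad(1.2856,\ 1.8794,\ 2.5321,\ 3.7017,\ 2.8794,\ 1.9696,\ 1),\\
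E_8:&\quad(1.6180,\ 2.4049,\ 3.2183,\ 4.7834,\ 3.8912,\ 2.9563,\ 1.9890,\ 1).
\end{align*}
The entries are distinct, so $\psi$ is injective on $\Phi$ in these two types.

A gap corresponds to two consecutive missing exponents $s-1,s$ in \eqref{eq:series}, within the range \eqref{eq:gap}. We expand \eqref{eq:series} for all $i,j$ in legs with at least two vertices. The levels for which a gap occurs are listed in Table \ref{tab:gaps}, up to interchanging $i$ and $j$. Its last column is
\[
|\psi(x-y)|^2=\mu_i^2+\mu_j^2-2\mu_i\mu_j\cos(\pi t/h),
\]
rounded to two decimals.

\begin{table}[ht]
\small
\[
\begin{array}{c|c|l|l|l}
&i,j&\text{exponents $s$ that occur}&t&|\psi(x-y)|^2\\ \hline
E_6&1,1\text{ or }6,6&0,3&4&1\\
&1,6&0,3&8&3\\ \hline
E_7&7,7&0,4,8&4,6,12,14&0.47,\ 1,\ 3,\ 3.53\\
&7,6&0,3,4,7&5,13&2.35,\ 7.41\\
&7,1&0,3&9&2.65\\
&1,1&0,3,5,8&4,14&0.77,\ 5.84\\ \hline
E_8&8,8&0,5,9,14&4,6,8,14,&0.17,\ 0.38,\ 0.66,\ 1.79,\\
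&&&16,22,24,26&2.21,\ 3.34,\ 3.62,\ 3.83\\
&8,7&0,4,5,8,9,13&5,7,15,23,25&1.51,\ 2.00,\ 4.96,\ 7.91,\ 8.40\\
&8,6&0,3,4,5,7,8,9,12&6,24&4.96,\ 14.52\\
&7,7&0,1,4,5,6,8,9,10,13,14&6,24&1.51,\ 14.31\\
&8,1&0,3,5,8&10,20&2.00,\ 5.24\\
&1,1&0,3,5,6,8,9,11,14&4,26&0.45,\ 10.02
\end{array}
\]
\caption{The gaps in type $E$.}\label{tab:gaps}
\end{table}

By \eqref{eq:diff}, the triangles $0,\psi(\al),\psi(\al')$ and $0,\psi(\be'),\psi(\be)$ have equal sides opposite to $0$. Let $\vartheta$ and $\vartheta'$ be their angles at $\psi(\al')$ and $\psi(\be')$. Then
\[
\arg\psi(\al-\al')=\arg\psi(\al')-180^\circ+\vartheta,\qquad
\arg\psi(\be'-\be)=\arg\psi(\be')-\vartheta' .
\]
Let $r$ be the difference of the second coordinates of $\be'$ and $\al'$. Since $\Ext^1(M_{\be'},M_{\al'})\ne0$, Serre duality gives $0<r\le h$. Equating the two arguments, we obtain
\begin{equation}\label{eq:angle}
\vartheta+\vartheta'=180^\circ+r\cdot180^\circ/h .
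\end{equation}
In particular, one of $\vartheta$ and $\vartheta'$ is obtuse.

The triangle of a gap has an obtuse angle at its vertex of level $i$ exactly when $\mu_j\cos(\pi t/h)>\mu_i$. This never happens in $E_6$. In $E_7$ and $E_8$ it happens for the four shapes on the left below. On the right are the other shapes in Table \ref{tab:gaps} with the same opposite side. After each shape $(i,j;t)$ we give the angles at the vertices of levels $i$ and $j$.
\[
\begin{array}{c|ll|ll}
E_7&(7,6;5)&100^\circ,\ 30^\circ&\text{none}&\\ \hline
E_8&(8,7;5)&126^\circ,\ 24^\circ&(7,7;6)&72^\circ,\ 72^\circ\\
&(8,7;7)&109.8^\circ,\ 28.2^\circ&(8,1;10)&82.2^\circ,\ 37.8^\circ\\
&(8,6;6)&128.7^\circ,\ 15.3^\circ&(8,7;15)&63.3^\circ,\ 26.7^\circ
\end{array}
\]
Both $\vartheta$ and $\vartheta'$ come from one line. The sums $109.8^\circ+109.8^\circ$ and $128.7^\circ+128.7^\circ$ are not multiples of $6^\circ$. So \eqref{eq:angle} leaves the following possibilities, in either order.
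\begin{itemize}
\item $100^\circ+100^\circ$, with $r=2$. This is line 1 of Table \ref{tab:exc}.
\item $126^\circ+126^\circ$, with $r=12$. This is line 2.
\item $126^\circ+72^\circ$, with $r=3$. Both orders give the pair $(\al,\be)$ of line 3.
\item $109.8^\circ+82.2^\circ$, with $r=2$. These are lines 4 and 5.
\item $128.7^\circ+63.3^\circ$, with $r=2$. These are lines 6 and 7.
\end{itemize}
Here $\ga=\al'+\be'$ is located by the mesh relations, except in line 2, where we use $|\psi(\ga)|=2\cos36^\circ=\mu_1$.

Conversely, take a line of Table \ref{tab:exc} with $\al=(i,p')$ and $\be=(j,p'+t)$ in $\AR$. The distances in $\Delta$ show that there is a path through $\al,\al',\ga,\be',\be$. So all five vertices lie in $\AR$. In each line, \eqref{eq:series} gives $c_{ij}(t)=0$ and $c_{ij}(t-2)=1$. Thus $\eu\al\be=0$ and $\eu\be\al=-1$, so $\al+\be$ is a root. Evaluating $\psi$ identifies this root as $\ga$. The same argument gives $\al'+\be'=\ga$. The pair $(\al,\be)$ is tight by \eqref{eq:values}, and non-minimal by \eqref{eq:nest}. This proves Theorem \ref{thm:finite}. \qed

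\begin{example}\label{ex:E7}
The following instance can be checked without the tables. Orient every edge of $E_7$ towards the vertex $6$, and put
\[
\ga=\al_2+\al_3+2\al_4+\al_5+\al_6,\qquad \rho=\al_1+\al_3+\al_4+\al_5+\al_6+\al_7 .
\]
The pair $(\al_6,\ga-\al_6)$ is tight, since $\eu\ga{\al_6}=0$. The four numbers
\[
\eu{\al_5}{\al_6},\quad\eu{\al_4}{\al_5},\quad\eu\rho{\ga-\al_4},\quad\eu{\ga-\al_6}\rho
\]
all equal $-1$, and $\eu{\al_4}\ga=1$. So Lemma \ref{lem:sign} gives
\[
\al_6\prec\al_5\prec\al_4\prec\ga\prec\ga-\al_4\prec\rho\prec\ga-\al_6 .
\]
Hence this pair is not minimal. The root $\ga$ has five pairs; four are tight and three are minimal.
\end{example}

\section{An application to $R$-matrices}

Let $Q$ be of type $ADE$. To $x=(i,p)\in\AR$ one attaches the $i$th fundamental module of the quantum loop algebra, with spectral parameter $q^p$. Fujita \cite[Theorem 1.2]{F} proved that for $x=(i,p)$ and $y=(j,p')$, the normalized $R$-matrix $R_{ij}(u)$ has a pole of order $\dim\Ext^1(M_y,M_x)$ at $u=q^{p'-p}$. For a pair $(x,y)=(\al,\be)$, we call this number its \emph{pole order}.

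\begin{theorem}\label{thm:poles}
Let $\ga$ be a non-simple positive root of type $ADE$.
\begin{enumerate}
\item[(a)] For $k\ge1$, the number of pairs of $\ga$ with pole order $k$ is $|\{i\mid\ga_i\ge k\}|-\delta_{k,1}$. In particular, the largest pole order is the largest coefficient of $\ga$.
\item[(b)] A pair has pole order $1$ if and only if it is minimal or appears in Table \ref{tab:exc}.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $m=1$, and $\Hom(M_\be,M_\al)=0$ because $\al\prec\be$. By \eqref{eq:values}, the pole order is $1+\kappa$. For (a), apply Theorem \ref{thm:count} to the characteristic function of $[k,\infty)$. Part (b) follows from Theorem \ref{thm:finite}.
\end{proof}

\begin{thebibliography}{OhA}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem[B]{B} R. B\'edard, \emph{On commutation classes of reduced words in Weyl groups}, European J. Combin. \textbf{20} (1999).

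\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological properties of finite-type Khovanov-Lauda-Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc., no. 173 (1976).

\bibitem[D]{D} P. Dorey, \emph{Root systems and purely elastic S-matrices}, Nuclear Phys. B \textbf{358} (1991).

\bibitem[F]{F} R. Fujita, \emph{Graded quiver varieties and singularities of normalized R-matrices for fundamental modules}, arXiv:1911.12693.

\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, Cambridge Univ. Press, 1988.

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem[KO]{KO} M. Kashiwara and S.-j. Oh, \emph{$t$-quantized Cartan matrix and R-matrices for cuspidal modules over quiver Hecke algebras}, arXiv:2302.08700.

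\bibitem[Mc]{Mc} P. J. McNamara, \emph{Finite dimensional representations of Khovanov-Lauda-Rouquier algebras I: finite type}, J. Reine Angew. Math. \textbf{707} (2015).

\bibitem[OhA]{OhA} S.-j. Oh, \emph{Auslander-Reiten quiver of type A and generalized quantum affine Schur-Weyl duality}, arXiv:1405.3336.

\bibitem[OhD]{OhD} S.-j. Oh, \emph{Auslander-Reiten quiver of type D and generalized quantum affine Schur-Weyl duality}, arXiv:1406.4555.

\bibitem[OhE]{OhE} S.-j. Oh, \emph{Auslander-Reiten quiver and representation theories related to KLR-type Schur-Weyl duality}, arXiv:1509.04949.

\bibitem[OS]{OS} S.-j. Oh and T. Scrimshaw, \emph{Categorical relations between Langlands dual quantum affine algebras: exceptional cases}, arXiv:1802.09253.

\bibitem[R]{R} C. M. Ringel, \emph{Exceptional objects in hereditary categories}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a \textbf{4} (1996).

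\bibitem[SS]{SS} Cs. Sz\'ant\'o and I. Sz\"oll\H{o}si, \emph{Schofield sequences in the Euclidean case}, arXiv:1912.07731.

\bibitem[TW]{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, arXiv:1210.6921.

\end{thebibliography}

\end{document}
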